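# Compress-and-Forward with an Untrusted Relay: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a relay channel in which the message must be concealed from the relay that helps to deliver it. He and Yener obtained an achievable rate-equivocation region for this channel by compress-and-forward. We give a short proof of their theorem that covers the entire region and does not assume the compress-and-forward theorem or the wiretap coding theorem. The relay draws its compressed observation and its next channel input together, as one sample from a shared table of exponential random variables. All signals in all blocks are then exactly i.i.d. over the code ensemble, even when the relay hears its own transmission. The compression constraint, the message rate and the equivocation rate each follow from the law of large numbers for one likelihood ratio. The proof uses no typical sets, no Wyner-Ziv binning and no approximation of one joint distribution by another. It also covers the Gaussian channel with power constraints.

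## I. Introduction

Information-theoretic secrecy goes back to Shannon [1]. Wyner [2] and Csiszár and Körner [3] showed that channel noise can protect a message without a key. Oohama [4] studied the case where the eavesdropper is a relay. He and Yener [5] proved that such an *untrusted* relay can increase the secrecy rate. Their conclusion rests on an achievable region for the general relay channel [5, Theorem 1], which is the subject of this paper.

The proof in [5] takes reliability from Cover and El Gamal [6, Theorem 6], whose scheme has a relay codebook, a quantization codebook for each relay codeword, and Wyner-Ziv bins. It then bounds the equivocation across blocks that are statistically dependent. Reference [7] extends this approach to relay broadcast channels. Wyner-Ziv binning is known to be dispensable [8], [9], and the single long message of [8] is used against an external eavesdropper in [10]. These schemes retain quantization codebooks and typicality. Yassaee, Aref and Gohari [11, Theorem 6] treat the relay channel with an eavesdropper under strong secrecy. Their method analyzes an auxiliary source coding protocol by random binning, and transfers the result to the real protocol by approximation in total variation.

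Our tool is the sampling rule of Li and El Gamal [12], together with the matching lemma of Li and Anantharam [13]. The latter paper samples pairs of variables jointly in its proofs for Wyner-Ziv and joint source-channel coding, and we borrow that idea. Liu and Li [14] use the lemma for one-shot compress-and-forward in acyclic networks, a model which, as they point out, excludes the causal relay channel. For the leakage, we adapt the Jensen argument of Hou and Kramer [15].

The contribution here is the way the relay uses this rule: one draw produces both the compression of the current block and the relay input of the next. The relay needs no compression rate, bin rate or codebook rate, and its encoding cannot fail. The dependence between blocks disappears from the ensemble distribution, so the source can use an ordinary wiretap code. We prove the matching lemma and the Jensen bound in full, since each takes only a few lines.

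Section II states the theorem. Section III constructs the relay strategy, and Appendix A adds the source code. These two parts are the whole proof. Section IV, with Appendix B, treats the Gaussian case. Section V, which is independent of the rest, gives a condensed derivation of the upper bound of [5].

Logarithms are to base 2, $[a]^+=\max\{a,0\}$, and $C(a)=\frac12\log(1+a)$. Boldface letters are sequences. A single-letter distribution evaluated on sequences means the product over components, as in $p(\mathbf z|\mathbf u)=\prod_i p(z_i|u_i)$. Distributions conditioned on null events are chosen arbitrarily.

## II. Achievable Equivocation Region for the General Untrusted Relay Channel

The channel $p(y,y_r|x,x_r)$ is memoryless. The source sends $X$ and the destination receives $Y$. The relay receives $Y_r$ and sends $X_r$, which may depend only on its earlier signals and its local randomness. Alphabets are finite, except in Section IV and Appendix B.

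The message $W$ is uniform on a set $\mathcal W$. The source may randomize privately, and the code is known to everyone. A pair $(R_1,R_e)$ is *achievable* if there are codes of lengths $\ell\to\infty$ with

$$\frac1\ell\log|\mathcal W|\to R_1,\qquad \Pr(\hat W\ne W)\to0,\qquad \liminf\frac1\ell H(W|\mathbf X_r,\mathbf Y_r)\ge R_e .$$

Thus $R_e$ is a guaranteed level of equivocation, as in [5, (164)-(166)].

*Theorem 1 (He and Yener [5, Theorem 1]):* Let the distribution

$$p(x)\,p(x_r)\,p(y,y_r|x,x_r)\,p(\hat y_r|y_r,x_r) \tag{1}$$

satisfy

$$I(X_r;Y)>I(\hat Y_r;Y_r|Y,X_r), \tag{2}$$

and put $I_D=I(X;Y,\hat Y_r|X_r)$ and $I_E=I(X;Y_r|X_r)$. Then every pair with

$$0\le R_e\le R_1<I_D,\qquad R_e<[I_D-I_E]^+ \tag{3}$$

is achievable. So is $(R_1,0)$ whenever $0\le R_1<I_D$.

*Proof:* See Section III and Appendix A. ■

## III. Compress-and-Forward by Joint Sampling

Here and in the appendices we abbreviate

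$$U=X_r,\qquad Z=Y_r,\qquad V=\hat Y_r ,$$

and $p$ denotes (1) and its marginal and conditional distributions.

### A. The Sampling Rule

A *table* on a finite set $\mathcal S$ is a family $T=(T(s))_{s\in\mathcal S}$ of independent exponential random variables of mean one. For a distribution $P$ on $\mathcal S$, let

$$T[P]=\arg\min_s \frac{T(s)}{P(s)} ,$$

where division by zero gives $\infty$. Ties have probability zero and are broken in a fixed order.

*Lemma 1 ([12], [13]):* $T[P]$ has distribution $P$. For every distribution $Q$ and every $s$ with $P(s)>0$,

$$\Pr\big(T[Q]\ne s\,\big|\,T[P]=s\big)\le \frac{P(s)}{Q(s)} . \tag{4}$$

*Proof:* We compute the probability that both rules select $s$, as in [16]. Suppose $P(s),Q(s)>0$, and put $c(r)=\max\{P(r)/P(s),\,Q(r)/Q(s)\}$. Apart from ties, both rules select $s$ exactly when $T(r)>c(r)T(s)$ for all $r\neq s$. Conditioning on $T(s)=t$ and using $c(s)=1$,

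$$\Pr\big(T[P]=T[Q]=s\big)=\int_0^\infty e^{-t\sum_r c(r)}\,dt=\frac1{\sum_r c(r)} . \tag{5}$$

For $Q=P$ this equals $P(s)$, which is the first claim. In general $\sum_r c(r)\le 1/P(s)+1/Q(s)$. Dividing (5) by $P(s)$, the conditional probability of a match is at least $(1+P(s)/Q(s))^{-1}\ge1-P(s)/Q(s)$. If $Q(s)=0$, then (4) is trivial. ■

### B. The Relay Strategy

Divide $\ell=Nn$ channel uses into $N$ blocks of length $n$. A subscript on a boldface letter is a block number. The relay and the destination share

$$F=(\mathbf U_1,T_1,\dots,T_N).$$

Its entries are independent, $\mathbf U_1\sim p(\mathbf u)$, and each $T_k$ is a table on the set of all pairs $(\mathbf v,\mathbf u)$ of length-$n$ sequences. We will eventually fix $F$ as part of the code.

In block $k$ the relay sends $\mathbf U_k$ and receives $\mathbf Z_k$. It then computes

$$(\mathbf V_k,\mathbf U_{k+1})=T_k[P_k],\qquad P_k(\mathbf v,\mathbf u)=p(\mathbf v|\mathbf Z_k,\mathbf U_k)\,p(\mathbf u). \tag{6}$$

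The destination consults the same tables, using its own observations. It sets $\hat{\mathbf U}_1=\mathbf U_1$ and, for $k=1,\dots,N-1$, computes

$$(\hat{\mathbf V}_k,\hat{\mathbf U}_{k+1})=T_k[Q_k],\qquad Q_k(\mathbf v,\mathbf u)=p(\mathbf v|\mathbf Y_k,\hat{\mathbf U}_k)\,p(\mathbf u|\mathbf Y_{k+1}). \tag{7}$$

*Lemma 2:* Let the source input $\mathbf X$, of length $\ell$, be i.i.d. with distribution $p(x)$ and independent of $F$.

i) The $\ell$ tuples $(X_i,U_i,Y_i,Z_i,V_i)$ are i.i.d. with distribution (1).

ii) If (2) holds, $N$ is fixed and $n\to\infty$, then all estimates in (7) are correct with probability tending to one.

*Proof:* i) Let $\mathcal H_k$ consist of the whole of $\mathbf X$ and all signals produced before the relay consults $T_k$. The table $T_k$ is independent of $\mathcal H_k$. By Lemma 1, the conditional distribution of $(\mathbf V_k,\mathbf U_{k+1})$ given $\mathcal H_k$ is therefore $P_k$. Multiply the conditional distributions in time order and sum out the unused $\mathbf U_{N+1}$. The result is

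$$\prod_{k=1}^N p(\mathbf x_k)\,p(\mathbf u_k)\,p(\mathbf y_k,\mathbf z_k|\mathbf x_k,\mathbf u_k)\,p(\mathbf v_k|\mathbf z_k,\mathbf u_k).$$

ii) At the first step $k$ where the destination errs, $\hat{\mathbf U}_k=\mathbf U_k$. By the union bound, it suffices to show that $\Pr(T_k[Q_k]\ne T_k[P_k])\to0$ for each $k<N$, with $Q_k$ formed from the true $\mathbf U_k$.

Condition on $\mathcal H_k$ and on the value of $T_k[P_k]$. This fixes both channel inputs of block $k+1$. Hence $\mathbf Y_{k+1}$ is conditionally independent of $T_k$, and we may condition on it too without changing the distribution of $T_k$. Now $P_k$ and $Q_k$ are fixed, so (4) applies. Averaging gives

$$\Pr\big(T_k[Q_k]\ne T_k[P_k]\big)\le \mathbb E\min\{1,\Lambda\},\qquad 
\Lambda=\frac{p(\mathbf V_k|\mathbf Z_k,\mathbf U_k)}{p(\mathbf V_k|\mathbf Y_k,\mathbf U_k)}\cdot\frac{p(\mathbf U_{k+1})}{p(\mathbf U_{k+1}|\mathbf Y_{k+1})}. \tag{8}$$

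Since $p(v|z,u)=p(v|z,y,u)$, part i) and the law of large numbers give

$$\frac1n\log\Lambda\to I(V;Z|Y,U)-I(U;Y)$$

in probability. The limit is negative by (2), so the bound in (8) tends to zero. ■

*Remark 1:* Part i) is a statement about the average over $F$. For fixed $F$ the blocks are dependent, as they are in [5, Remark 16]. The eavesdropper knows $F$, so Appendix A first bounds the leakage for fixed $F$. That bound is the expectation of a function of the signals alone, and part i) then applies to it. □

## IV. The Gaussian Channel with an Orthogonal Relay-Destination Link

Consider the Gaussian case of Model 2 in [5]. The destination receives $Y=(Y_D,Y_R)$, and

$$Y_D=X+N_D,\qquad Y_r=aX+N_r,\qquad Y_R=bX_r+N_R .$$

The noises are independent standard Gaussians and $b\neq0$. The expected powers of the source and the relay, averaged over time, are at most $P>0$ and $P_r>0$.

*Corollary 1 ([5, Corollary 2]):* For $0<\rho\le P$, put

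$$\sigma^2=\frac{(a^2+1)\rho+1}{b^2P_r(\rho+1)},\qquad I_D=C\Big(\rho+\frac{a^2\rho}{1+\sigma^2}\Big),\qquad I_E=C(a^2\rho).$$

Then every pair satisfying (3) is achievable.

*Proof:* Take $X\sim\mathcal N(0,\rho)$ and $X_r\sim\mathcal N(0,P_r)$, and let $\hat Y_r$ be $Y_r$ plus independent $\mathcal N(0,\sigma^2)$ noise. This gives the stated $I_D$ and $I_E$. The two sides of (2) are

$$C(b^2P_r)\qquad\text{and}\qquad C\Big(\frac{(a^2+1)\rho+1}{(\rho+1)\sigma^2}\Big),$$

which are equal. Increase $\sigma^2$ slightly, and then decrease both powers slightly. By continuity, (2) and the power constraints become strict while (3) still holds. Theorem 1 now applies, in the form given in Appendix B. ■

## V. Upper Bound When the Relay Does Not Hear Itself

For completeness we also derive the converse result of [5]. The second eavesdropper $Y_e$ is He and Yener's device, and this section only condenses their argument.

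*Theorem 2 ([5, Theorem 5]):* Let $Y=(Y_D,Y_R)$ and let the channel be $p(y_D,y_r|x)\,p(y_R|x_r)$. Let $\mathcal P$ be the set of kernels $p(y_e|x,y_D,y_r)$ under which $Y_e$ and $Y_r$ have the same distribution given $X$. Every achievable pair satisfies

$$R_e\le\max_{p(x,x_r)}\min\Big\{I(X;Y_D|Y_r),\ \ I(X_r;Y_R)+\inf_{\mathcal P}I(X;Y_D|Y_e)\Big\}.$$

*Proof:* Fix a code, and generate $\mathbf Y_e$ letter by letter with a kernel in $\mathcal P$. The relay input does not affect $(\mathbf Y_D,\mathbf Y_r,\mathbf Y_e)$, so this triple is the output of a memoryless channel with input $\mathbf X$. In particular, $(W,\mathbf Y_e)$ and $(W,\mathbf Y_r)$ have the same distribution. By Fano's inequality,

$$H(W|\mathbf X_r,\mathbf Y_r)\le H(W|\mathbf Y_e)\le I(W;\mathbf Y_D|\mathbf Y_e)+I(W;\mathbf Y_R|\mathbf Y_D,\mathbf Y_e)+o(\ell),$$

where $o(\ell)$ does not depend on the kernel. Let $(X,X_r)$ have the time-averaged input distribution. The chain rule and concavity give

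$$\begin{aligned}
I(W;\mathbf Y_D|\mathbf Y_e)&\le\sum_i\big[H(Y_{D,i}|Y_{e,i})-H(Y_{D,i}|Y_{e,i},X_i)\big]\le \ell\, I(X;Y_D|Y_e),\\
I(W;\mathbf Y_R|\mathbf Y_D,\mathbf Y_e)&\le\sum_i\big[H(Y_{R,i})-H(Y_{R,i}|X_{r,i})\big]\le \ell\, I(X_r;Y_R).
\end{aligned}$$

This yields the second term of the minimum. For the first, choose $Y_e=Y_r$. Then $I(W;\mathbf Y_R|\mathbf Y_D,\mathbf Y_e)=0$, because $\mathbf Y_R$ is generated from $\mathbf Y_r$ and independent randomness. Both bounds hold for the same input distribution, which proves the claim. ■

## VI. Conclusion

We have proved the He-Yener region from one integral, the inequalities of Markov and Jensen, and the law of large numbers. The saving comes from (6), which makes the ensemble distribution of the whole transmission equal to the product of the single-letter distribution in the theorem. The three conditions of the theorem then correspond to the three likelihood ratios in (8), (11) and (12).

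## Appendix A
## Proof of Theorem 1

### A. Codebook Generation and Stochastic Encoder

Given a pair satisfying (3), choose $R$ and $N$ such that

$$\max\{R_1,\ R_e+I_E\}<R<\Big(1-\frac1N\Big)I_D . \tag{9}$$

For the last sentence of the theorem, drop $R_e+I_E$ from (9) and ignore the leakage below. We keep $N$ fixed, put $\ell=Nn$, and let $n\to\infty$.

The message $W$ consists of $\lfloor\ell R_1\rfloor$ bits. The source appends private uniform bits to form a string $M$ of $\lfloor \ell R\rfloor$ bits. Let $W_0$ be the first $\lfloor\ell R_e\rfloor$ bits of $W$. Each value of $W_0$ is a prefix of $K=2^{\lfloor\ell R\rfloor-\lfloor\ell R_e\rfloor}$ values of $M$.

The codebook $\mathcal C$ contains one word $\mathbf x(m)$ of length $\ell$ for each string $m$. All its letters are i.i.d. with distribution $p(x)$, and $M,\mathcal C,F$ are independent. The source sends $\mathbf X=\mathbf x(M)$ and the relay follows (6).

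The word $\mathbf X$ is i.i.d. and independent of $F$, so Lemma 2 applies. Let a prime denote restriction to the first $N-1$ blocks, and define

$$L_D(\mathbf x)=\frac{p(\mathbf Y',\mathbf V'|\mathbf x',\mathbf U')}{p(\mathbf Y',\mathbf V'|\mathbf U')},\qquad 
L_E(\mathbf x)=\frac{p(\mathbf Z|\mathbf x,\mathbf U)}{p(\mathbf Z|\mathbf U)} .$$

Unsent words play no part in generating the signals. Given $\mathcal G=(M,\mathbf X,\mathbf U,\mathbf Y,\mathbf Z,\mathbf V)$, each of them therefore still has distribution $p(\mathbf x)$. Since $X$ and $U$ are independent under (1), averaging either numerator over $p(\mathbf x)$ gives its denominator. Hence

$$\mathbb E[L_D(\mathbf x(m))\,|\,\mathcal G]=\mathbb E[L_E(\mathbf x(m))\,|\,\mathcal G]=1\qquad\text{for } m\ne M. \tag{10}$$

### B. Decoder at the Destination

The destination runs (7), picks the $m$ that maximizes $p(\mathbf Y',\hat{\mathbf V}'|\mathbf x(m)',\hat{\mathbf U}')$, and outputs its first $\lfloor\ell R_1\rfloor$ bits. An error requires either a wrong estimate in (7) or

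$$\sum_{m\ne M}L_D(\mathbf x(m))\ge L_D(\mathbf X).$$

Lemma 2 ii) bounds the first event. For the second, use (10) and Markov's inequality given $\mathcal G$. This gives

$$\Pr(\hat W\ne W)\le o(1)+\mathbb E\min\Big\{1,\frac{2^{\ell R}}{L_D(\mathbf X)}\Big\}. \tag{11}$$

By Lemma 2 i), $\frac1\ell\log L_D(\mathbf X)\to(1-\frac1N)I_D>R$ in probability. So the right side of (11) tends to zero.

### C. Equivocation Computation

Fix $\mathcal C$ and $F$. The relay input is then a function $\mathbf u(\mathbf z)$ whose $i$th component depends only on $z_1,\dots,z_{i-1}$. By the chain rule,

$$\Pr(\mathbf Z=\mathbf z\,|\,M=m,\mathcal C,F)=p(\mathbf z|\mathbf x(m),\mathbf u(\mathbf z)).$$

Also, $q_F(\mathbf z)=p(\mathbf z|\mathbf u(\mathbf z))$ is a probability distribution, as one sees by summing over $z_\ell,\dots,z_1$ in that order. In the formula for $I(W_0;\mathbf Z)$, replacing the distribution of $\mathbf Z$ by $q_F$ adds a nonnegative divergence. Averaging over $\mathcal C$ and $F$, we obtain

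$$\begin{aligned}
I(W_0;\mathbf Z|\mathcal C,F)&\le \mathbb E\log\frac{\Pr(\mathbf Z|W_0,\mathcal C,F)}{q_F(\mathbf Z)}\\
&=\mathbb E\log\Big(\frac1K\sum_{m\text{ with prefix }W_0}L_E(\mathbf x(m))\Big)\\
&\le \mathbb E\log\Big(1+\frac{L_E(\mathbf X)}{K}\Big).
\end{aligned} \tag{12}$$

The last step is Jensen's inequality given $\mathcal G$: one term of the sum is $L_E(\mathbf X)$, and the other $K-1$ have conditional mean one by (10).

By Lemma 2 i) and the law of large numbers, $\frac1\ell\log(L_E(\mathbf X)/K)$ converges in $L^1$ to $I_E-(R-R_e)$, which is negative by (9). Since $\log(1+t)\le1+[\log t]^+$, the last line of (12) is $o(\ell)$. Together with (11), this gives

$$\Pr(\hat W\ne W)+\frac1\ell I(W_0;\mathbf Z|\mathcal C,F)\to0 . \tag{13}$$

The left side is an average over $(\mathcal C,F)$. For each $n$, fix a realization that does no worse than the average. The resulting codes have vanishing error probability. In them $\mathbf U$ is a function of $\mathbf Z$, so

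$$H(W|\mathbf U,\mathbf Z)\ge H(W_0|\mathbf Z)=\lfloor\ell R_e\rfloor-o(\ell).$$

This proves Theorem 1. ■

*Remark 2:* The same bounds give strong secrecy. Each ratio $\Gamma$ in (8), (11) and (12) is at most a constant times a product of $n$ i.i.d. factors $\lambda$, which take finitely many positive values and satisfy $\mathbb E\log\lambda<0$. Hence $\mathbb E\lambda^s<1$ for small $s\in(0,1]$. Both $\min\{1,\Gamma\}$ and $\log(1+\Gamma)$ are at most $\Gamma^s/(s\ln2)$. Thus the left side of (13) decays exponentially, even without the factor $1/\ell$. When $R_e=R_1$, we have $W_0=W$. □

## Appendix B
## Continuous Alphabets and Power Constraints

Let the alphabets be Polish spaces. Suppose that each of the kernels $p(y|x,u)$, $p(z|x,u)$ and $p(v|z,u)$ has a density with respect to a fixed $\sigma$-finite measure, and that the four mutual informations in Theorem 1 are finite. Use the distributions of $X$ and $U$ as their own reference measures. The ratios $\Lambda$, $L_D(\mathbf X)$ and $L_E(\mathbf X)$ are then ratios of densities whose single-letter logarithms are integrable, so the law of large numbers applies as before.

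Only the table must change. Let $\mu$ be the reference measure on $\mathcal S$, and let $T$ be a Poisson process on $\mathcal S\times(0,\infty)$ with intensity $\mu(ds)\,dt$. For a probability density $P$, let $T[P]$ be the first coordinate of the point $(s,t)$ that minimizes $t/P(s)$. This point exists and is unique almost surely, and we use a fixed default otherwise. Then $T[P]$ has density $P$, and (4) holds for $P$-almost every $s$ [13, Definition 1 and Lemma 1].

This is the same computation as (5). A point $(s,t)$ is selected under both $P$ and $Q$ when no other point lies in $\{(r,t'):t'\le c(r)t\}$, a region of intensity $t\int c\,d\mu$. By the Mecke formula, the probability that some point is selected under both, with first coordinate in $ds$, is $\mu(ds)/\int c\,d\mu$. Lemmas 1 and 2 and the proof of Theorem 1 now go through with integrals in place of sums over alphabets.

Finally, suppose that $\mathbb EX^2<P$ and $\mathbb EU^2<P_r$. By Lemma 2 i),

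$$\mathbb E\Big|\frac1\ell\sum_iX_i^2-\mathbb EX^2\Big|+\mathbb E\Big|\frac1\ell\sum_iU_i^2-\mathbb EU^2\Big|\to0 .$$

Add these two nonnegative terms to (13) before fixing $(\mathcal C,F)$. The selected codes then also meet both power constraints for all large $n$.

## References

[1] C. E. Shannon. Communication Theory of Secrecy Systems. *Bell System Technical Journal*, 28(4):656–715, 1949.

[2] A. D. Wyner. The Wire-tap Channel. *Bell System Technical Journal*, 54(8):1355–1387, 1975.

[3] I. Csiszár and J. Körner. Broadcast Channels with Confidential Messages. *IEEE Transactions on Information Theory*, 24(3):339–348, 1978.

[4] Y. Oohama. Coding for Relay Channels with Confidential Messages. In *IEEE Information Theory Workshop*, 2001.

[5] X. He and A. Yener. Cooperation with an Untrusted Relay: A Secrecy Perspective. *IEEE Transactions on Information Theory*, 56(8), 2010. Numbering follows arXiv:0910.1511.

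[6] T. M. Cover and A. El Gamal. Capacity Theorems for the Relay Channel. *IEEE Transactions on Information Theory*, 25(5):572–584, 1979.

[7] E. Ekrem and S. Ulukus. Secrecy in Cooperative Relay Broadcast Channels. arXiv:0811.1317, 2008.

[8] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung. Noisy Network Coding. *IEEE Transactions on Information Theory*, 57(5), 2011.

[9] P. Zhong and M. Vu. Compress-Forward without Wyner-Ziv Binning for the One-Way and Two-Way Relay Channels. arXiv:1110.0748, 2011.

[10] P. Xu, Z. Ding, X. Dai, and K. Leung. On the Application of Noisy Network Coding to the Relay-Eavesdropper Channel. arXiv:1203.5602, 2012.

[11] M. H. Yassaee, M. R. Aref, and A. Gohari. Achievability Proof via Output Statistics of Random Binning. arXiv:1203.0730, 2012.

[12] C. T. Li and A. El Gamal. Strong Functional Representation Lemma and Applications to Coding Theorems. arXiv:1701.02827, 2017.

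[13] C. T. Li and V. Anantharam. A Unified Framework for One-shot Achievability via the Poisson Matching Lemma. *IEEE Transactions on Information Theory*, 67(5), 2021. arXiv:1812.03616.

[14] Y. Liu and C. T. Li. One-Shot Coding over General Noisy Networks. arXiv:2402.06021, 2024.

[15] J. Hou and G. Kramer. Effective Secrecy: Reliability, Confusion and Stealth. arXiv:1311.1411, 2013.

[16] R. Moulton and Y. Jiang. Maximally Consistent Sampling and the Jaccard Index of Probability Distributions. In *IEEE International Conference on Data Mining*, 2018.
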